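\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\gen#1{\langle#1\rangle}
\def\const{\mathrm{const}}
\def\step#1{\medskip{\noindent\bf\boldmath #1}\smallskip}

\begin{document}

\title[$(-1)$--enumeration for general regions]{\boldmath $(-1)$--enumeration of symmetric rhombus tilings of general regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 05B45, 11B65, 52C20}
\keywords{rhombus tilings, plane partitions, symmetry classes, roots of unity, nonintersecting lattice paths, supercongruences}

\begin{abstract}
We show that the $(-1)$--enumerations of plane partitions are instances of identities for rhombus tilings of general simply connected regions. For every region $R$ and each of the ten symmetry classes, we express the $(-1)$--enumeration for the doubled region $2R$ in terms of $R$. For self--complementary tilings we allow odd sidelengths as well, which contains Eisenk\"olbl's theorem. We also prove that, for every prime $p$, the number of tilings of $pR$ is congruent modulo $p^4$ to the $p$th power of the number of tilings of $R$, and we determine the next term.
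\end{abstract}
\maketitle

\section{Introduction}

A plane partition in an $a\times b\times c$--box is a pile of unit cubes pushed into one corner of the box. Seen along the main diagonal, it is a rhombus tiling of a hexagon with sides $a,b,c,a,b,c$ in the triangular lattice. MacMahon \cite{MM} found that their number is
\begin{equation}\label{box}
B(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}.
\end{equation}

The symmetries of the hexagon give ten classes of plane partitions \cite{Stan}. Four of them have natural $q$--enumerations, and Stembridge \cite{Stem} observed that their values at $q=-1$ count plane partitions with an additional complementation symmetry. For the other six, Kuperberg \cite{Ku} defined a sign which changes whenever half an orbit of cubes is exchanged for the other half. The resulting $(-1)$--enumerations were evaluated in \cite{Ku,E1,E2}, apart from one case that has no product formula. For self--complementary plane partitions, whose ordinary number we denote by $SC(a,b,c)$, the result is as follows.

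\begin{theorem}[Eisenk\"olbl \cite{E1,E2}]\label{th:eis}
Up to sign, the $(-1)$--enumeration of self--complementary plane partitions in an $a\times b\times c$--box is
\begin{align*}
B(\tfrac a2,\tfrac b2,\tfrac c2)\quad&\text{for $a,b,c$ even,}\\
SC(\tfrac a2,\tfrac{b+1}2,\tfrac{c-1}2)\,SC(\tfrac a2,\tfrac{b-1}2,\tfrac{c+1}2)\quad&\text{for $a$ even and $b,c$ odd,}\\
SC(\tfrac{a+1}2,\tfrac b2,\tfrac c2)\,SC(\tfrac{a-1}2,\tfrac b2,\tfrac c2)\quad&\text{for $a$ odd and $b,c$ even.}
\end{align*}
\end{theorem}

The proofs in \cite{E1,E2} evaluate Pfaffians attached to the box, and a later approach \cite{E3} uses Schur functions of rectangular shape. They leave open why a signed count should be an ordinary count of half the size. We show that this has nothing to do with the box or with product formulas. We begin with the definitions.

A {\em region} is a union of unit triangles which is homeomorphic to a closed disc. We write $M(R)$ for the number of its rhombus tilings and $dR$ for its dilation by the factor $d$. A {\em flip} rearranges three rhombi around a vertex, which adds or removes one cube. Any two tilings are connected by flips \cite{Th}. Let $\vol(T)$ be the number of cubes between $T$ and the lowest tiling, and put $M(R;q)=\sum_Tq^{\vol(T)}$.

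Let $\rho$ be a half-turn, $\tau$ the reflection in a lattice line, $\sigma$ a reflection of the lattice whose axis is perpendicular to that line, and $\phi$ the rotation by $120^\circ$ about a vertex. The ten classes belong to the groups
$$1,\ \gen\tau,\ \gen\phi,\ \gen{\phi,\tau};\qquad \gen\rho,\ \gen\sigma,\ \gen{\sigma,\tau},\ \gen{\phi,\rho},\ \gen{\phi,\sigma},\ \gen{\phi,\sigma,\tau},$$
where the generators of each group have a common fixed point. Here $\tau,\phi,\rho,\sigma$ give symmetric, cyclically symmetric, self--complementary and transpose--complementary plane partitions. The number of $G$--invariant tilings of $R$ is denoted by $M_G(R)$.

The sides of the rhombi of a tiling $T$ form a bipartite graph. Let $c_T(v)\in\mathbb Z/2$ be the colour of the vertex $v$, with the colours on the boundary fixed once and for all. We give a $G$--invariant tiling the weight $(-1)^{\sum c_T(v)}$, where $v$ runs through representatives of the orbits of vertices. The absolute value of the sum of these weights is denoted by $M_G^-(R)$. It does not depend on the choices made. A flip changes only the colour of its centre. So for the hexagon the weight changes whenever an orbit of cubes is added or Kuperberg's move is applied, and $M^-_G$ is the usual $(-1)$--enumeration.

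We also need the standard encoding of tilings by nonintersecting paths. The paths run upwards through the horizontal unit edges, and they start and end at the horizontal edges of the boundary. Number the edges of each horizontal line by an integer $x$, so that a step to the left keeps $x$ and a step to the right increases it by one.

Mark every $d$th horizontal line. We call a region $\Omega$ {\em $d$--striped} if its horizontal sides and its reflex corners lie on marked lines. For $0\le k<d$, keep only the starting and end points with $x\equiv k \pmod d$, and allow only runs of $d$ equal steps inside $\Omega$ from one marked line to the next. Shrunk by the factor $d$, these are the paths of a tiling problem $\Omega_k$, a union of triangles which may be disconnected or slit along some edges. The region $\Omega=dR$ is always $d$--striped, and then $\Omega_k=R$ for all $k$.

\begin{theorem}\label{th:striped}
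{\rm(i)} If $\Omega$ is $d$--striped and $\zeta$ is a primitive $d$th root of unity, then
$$|M(\Omega;\zeta)|=M(\Omega_0)M(\Omega_1)\cdots M(\Omega_{d-1}).$$
For every region $R$ we have $M(dR;\zeta)=M(R)^d$.

{\rm(ii)} Let $\Omega$ be $2$--striped and invariant under a half-turn $\rho$ whose centre lies on a horizontal lattice line. Then $M^-_{\gen\rho}(\Omega)$ equals
\begin{align*}
M(\Omega_0)\quad&\text{if the centre is a vertex,}\\
M_{\gen\rho}(\Omega_0)\,M_{\gen\rho}(\Omega_1)\quad&\text{if the centre is the midpoint of an edge.}
\end{align*}
\end{theorem}

\begin{remark}
A hexagon with horizontal sides $a$ and with $b+c$ even is $2$--striped, and $\Omega_0,\Omega_1$ are the small hexagons of Theorem~\ref{th:eis}. So all three cases of that theorem are contained in part {\rm(ii)}.
\end{remark}

For doubled regions we can treat all ten classes. A {\em double tiling} of $R$ is a multiset of rhombi covering every triangle twice. It consists of doubled rhombi and of disjoint {\em loops}, which we draw through the centres of the triangles. A loop of a $G$--invariant double tiling is {\em free} if its stabilizer is trivial. It is {\em central} if $G$ contains a nontrivial rotation and the loop surrounds its centre. For a central loop $\gamma$, let $a(\gamma)$ be the number of orbits of triangles that lie inside $\gamma$ and have trivial stabilizer. With $\mathrm i=\sqrt{-1}$, define a weight $w_G(\gamma)$ by
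$$\begin{array}{c|c|c|c|c|c|c}
G&\gen\rho&\gen\phi&\gen{\phi,\rho}&\gen{\sigma,\tau}&\gen{\phi,\tau}&\gen{\phi,\sigma},\ \gen{\phi,\sigma,\tau}\\ \hline
w_G(\gamma)&2&-1&1&0&-(-1)^{a(\gamma)}&\mathrm i\,(-1)^{a(\gamma)}
\end{array}$$

\begin{theorem}\label{main}
For each of the ten groups $G$ and every $G$--invariant region $R$,
\begin{equation}\label{loops}
M^-_G(2R)=\Bigl|\sum_\omega 2^{\,\#\{\text{\rm orbits of free loops of }\omega\}}\prod_{\gamma\ \mathrm{central}}w_G(\gamma)\Bigr|,
\end{equation}
where $\omega$ runs through the $G$--invariant double tilings of $R$ in which every loop is free or central. In particular, $M^-_G(2R)$ equals
\begin{align*}
M(R)^2\quad&\text{for $G=1$,}&M(R)\quad&\text{for $G=\gen\tau$ or $\gen\rho$,}\\
M_{\gen\sigma}(R)^2\quad&\text{for $G=\gen\sigma$,}&M_{\gen\sigma}(R)\quad&\text{for $G=\gen{\sigma,\tau}$,}\\
|Z(R)|^2\quad&\text{for $G=\gen\phi$,}&|Z(R)|\quad&\text{for $G=\gen{\phi,\rho}$,}
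\end{align*}
where $Z(R)$ is the sum of $e^{2\pi\mathrm i\vol(T)/3}$ over the $\phi$--invariant tilings $T$ of $R$.
\end{theorem}

For a prime $p$, Theorem~\ref{th:striped}(i) implies $M(pR)\equiv M(R)^p\pmod p$. Much more is true. Let $\Var(R)$ be the variance of $\vol(T)$ for a uniformly random tiling of $R$, so that $M(R)^2\Var(R)$ is an integer. Let $\mathsf B_n$ denote the Bernoulli numbers.

\begin{theorem}\label{th:cong}
For every tileable region $R$ and every prime $p$,
$$M(pR)\equiv M(R)^p\pmod{p^4}.$$
If $p\ge5$, then
$$M(pR)\equiv M(R)^p\bigl(1-12\,p^4\,\mathsf B_{p-3}\Var(R)\bigr)\pmod{p^5}.$$
\end{theorem}

This is an analog for all regions of the congruences of Wolstenholme and Glaisher for binomial coefficients. The exponent $4$ cannot be raised, since $B(5,5,5)-2^5=5^4\cdot427564$.

\begin{remark}
Our results have two limits. For the three groups that contain both $\phi$ and a reflection, \eqref{loops} is still a signed sum, and we do not derive the known product formulas for the box from it. Also, Stembridge's phenomenon itself does not extend to general regions. Let $R$ be the region for plane partitions of shape $(3,2)/(1)$ with entries at most $1$, so that $M(R)=8$. Then $M(2R;-1)=64$ and $M^-_{\gen\rho}(2R)=8$, but $M_{\gen\rho}(2R)=76$.
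\end{remark}

The closest earlier work is the following. The projection from tilings of $2R$ to double tilings of $R$ is Young's squishing map \cite{Yo}, see also \cite{FY}. The case $G=1$ of Theorem~\ref{main}, including the use of $2\times2$ transfer matrices along loops, is essentially his. Theorem~\ref{th:striped}(i) extends the classical factorization of Schur functions at roots of unity by means of Littlewood's $d$--quotient \cite{Lit}. The separation of even and odd paths is also the idea behind the block matrices in \cite{E2}. Perfect squares that come from a rotation appear in \cite{Jo,Ku}, and Lemma~\ref{square} is in that spirit. For the regular hexagon, $Z(R)$ is evaluated in \cite{CEKZ}. Kasteleyn matrices with matrix weights, as in Step~5, are studied in \cite{DKS}.

\step{Outline of the proof}

\step{Step 1: From tilings to a block matrix.}

At a root of unity, the paths crossing a stripe cancel unless they are straight. The matrix of path enumerations splits into $d$ blocks, which gives Theorem~\ref{th:striped}(i).

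\step{Step 2: The square of the $(-1)$--enumeration.}

We write the square of the self--complementary enumeration as a signed count of all tilings (Lemma~\ref{square}). Step~1 then gives Theorem~\ref{th:striped}(ii).

\step{Step 3: From tilings of $2R$ to loops.}

The sum over the tilings above a fixed double tiling is a product over the orbits of loops. Each factor is computed from one matrix of order three (Lemma~\ref{oneloop}).

\step{Step 4: Evaluation of the signs.}

The remaining signs are found class by class from Euler's formula. This proves Theorem~\ref{main}.

\step{Step 5: The congruence.}

At $q=1$, the paths in $pR$ are paths in $R$ whose steps are weighted by two matrices congruent to the identity modulo $p$. Traces of words in two matrices detect noncommutativity only from length four on. This proves Theorem~\ref{th:cong}.

\section{Proof}

\step{Step 1: From tilings to a block matrix.}

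We use the theorem of Lindstr\"om, Gessel and Viennot \cite{Li,GV} in the following form.

\begin{lemma}\label{gv}
In a weighted acyclic directed graph, the determinant of the matrix of weighted path counts from $n$ starting points to $n$ end points is the weighted count of nonintersecting families, each taken with the sign of the bijection that it induces.
\end{lemma}

A flip does not change this bijection, so all tilings of a region have the same sign. The same holds for $\Omega_k$. Its dual graph is a subgraph of a hexagonal lattice, drawn inside $\Omega$ along the runs. Since $\Omega$ is a disc, this subgraph contains the interior of each of its cycles. Therefore its matchings are again connected by flips, by the height function argument of \cite{Th}.

Give a step to the right in the $z$th row the weight $q^z$, and a step to the left the weight $1$. A flip exchanges two consecutive steps of a path. With a suitable direction of numbering, the weight of a tiling is thus $q^{\vol(T)}$ times a fixed power of $q$.

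Let $\Omega$ be $d$--striped. Each component of the part of $\Omega$ between two consecutive marked lines is a convex lattice polygon. Hence, for two horizontal edges on these lines, either all paths between them lie in $\Omega$ or none does. At $q=\zeta$, the paths across a stripe with $j$ steps to the right are counted by the coefficient of $t^j$ in
\begin{equation}\label{cancel}
\prod_{z=0}^{d-1}(1+\zeta^zt)=1-(-t)^d.
\end{equation}
Only the two straight runs remain, and they preserve $x$ modulo $d$.

So the matrix of Lemma~\ref{gv} is block diagonal, and its $k$th block counts the paths of $\Omega_k$. If some block is not square, both sides of Theorem~\ref{th:striped}(i) vanish. Otherwise the $k$th block has determinant $\pm M(\Omega_k)$, because all families contain the same number of runs to the right. This proves the first formula.

The lowest tiling of $dR$ is the dilation of the lowest tiling of $R$, since no cube can be removed from that dilation. It consists of straight runs and has the same sign and weight in both expansions of the determinant. This gives $M(dR;\zeta)=M(R)^d$. \qed

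\step{Step 2: The square of the $(-1)$--enumeration.}

The colour $c_T$ changes along a unit edge unless that edge is the short diagonal of a rhombus of $T$. Therefore, for two tilings with sum $\omega=T+T'$,
\begin{equation}\label{colours}
c_T(v)+c_{T'}(v)\equiv n_\omega(v)\pmod 2,
\end{equation}
where $n_\omega(v)$ is the number of loops of $\omega$ around $v$.

Let $\Omega$ be as in Theorem~\ref{th:striped}(ii). Let $o$ be the centre if it is a vertex, and an endpoint of the central edge otherwise. Let $\chi(T)$ be $-1$ raised to the number of paths that cross the horizontal ray from $o$ to the right. This makes sense for $\Omega$, $\Omega_0$ and $\Omega_1$. Switching a tiling along a loop changes $\chi$ exactly if the loop surrounds $o$.

\begin{lemma}\label{square}
We have
\begin{equation}\label{sq1}
M^-_{\gen\rho}(\Omega)^2=\Bigl|\sum_T\chi(T)\,(-1)^{\sum_v c_T(v)}\Bigr|,
\end{equation}
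where $T$ runs through all tilings of $\Omega$ and $v$ through all vertices other than the centre. If $\rho$ preserves $\Omega_k$, then
\begin{equation}\label{sq2}
M_{\gen\rho}(\Omega_k)^2=\Bigl|\sum_T\chi(T)\Bigr|,
\end{equation}
where $T$ runs through all tilings of $\Omega_k$.
\end{lemma}

\begin{proof}
Let $\omega$ be a $\rho$--invariant double tiling. No loop passes through the centre, and a loop is fixed by $\rho$ exactly if it surrounds the centre, or equivalently $o$. As $\rho$ reverses the orientation of triangles, it exchanges the two ways of tiling a fixed loop.

Group the tilings $T$ according to $\omega=T+\rho T$. If $\omega$ has a fixed loop, switching along it preserves $\omega$ and changes $\chi$. If $\omega$ has no fixed loop and has $m$ pairs of loops, then it arises from $2^m$ tilings $T$. It also arises from $2^m$ ordered pairs $(T_1,T_2)$ of invariant tilings as $T_1+T_2$, and $\chi(T)=\chi(T_1)$.

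The sum of two invariant tilings never has a fixed loop. So all pairs occur in this way, and all invariant tilings have the same value of $\chi$. This proves \eqref{sq2}.

For \eqref{sq1}, let $V'$ be a set of representatives of the two-element orbits of vertices. The difference $c_T(\rho v)-c_{\rho T}(v)$ depends neither on $T$ nor on $v$. Hence \eqref{colours} gives
$$\sum_vc_T(v)\equiv\const+\sum_{v\in V'}n_\omega(v)\pmod2 .$$
The additional sign thus depends only on $\omega$. By \eqref{colours} again, it is a fixed sign times the product of the weights of $T_1$ and $T_2$.
\end{proof}

The half-turn acts on horizontal edges by $x\mapsto2x_0-x$. Here $x_0$ is an integer if the centre is the midpoint of an edge, and half an odd integer if it is a vertex.

\medskip
{\bf Case: the centre is a vertex.}
Now $\rho$ exchanges $\Omega_0$ and $\Omega_1$. By \eqref{colours}, $\chi(T)$ equals $(-1)^{c_T(o)}$ up to a fixed sign. So the right side of \eqref{sq1} is $|M(\Omega;-1)|$, which is $M(\Omega_0)^2$ by Step~1.

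\medskip
{\bf Case: the centre is the midpoint of an edge.}
Now $\rho$ preserves $\Omega_0$ and $\Omega_1$. It exchanges starting and end points, so each $\Omega_k$ has equally many of both. Up to sign, the sum in \eqref{sq1} is the determinant of Step~1 for $q=-1$, with an extra factor $-1$ for each crossing of the ray.

If $o$ lies on a marked line, the cancellation \eqref{cancel} is not affected. Otherwise it fails only for the two paths of length two that pass on either side of $o$. These lead from one parity of $x$ to the other, and there is no way back. In both situations the matrix is block triangular with square diagonal blocks. Up to sign, their determinants are the sums in \eqref{sq2}. Hence
$$M^-_{\gen\rho}(\Omega)^2=M_{\gen\rho}(\Omega_0)^2M_{\gen\rho}(\Omega_1)^2.$$
This completes the proof of Theorem~\ref{th:striped}. \qed

\step{Step 3: From tilings of $2R$ to loops.}

We view $2R$ as $R$ with each triangle cut into a middle triangle and three corners. In a tiling of $2R$, the middle triangle is matched with one corner. The other two corners are matched across edges of $R$. Recording these edges gives a double tiling $\omega$ of $R$.

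Conversely, a doubled rhombus of $\omega$ has a unique lift. To lift a loop, we choose for every edge that it crosses the half which is used, or equivalently the {\em inner} or the {\em outer} endpoint. The only condition is that two consecutive edges do not both choose their common endpoint.

Give the boundary vertices of $R$ the colour $0$. Following the two halves of each edge, we see that a vertex $v$ of $R$ has colour $n_\omega(v)$. The midpoint of an edge has colour
\begin{multline*}
1+\#\{\text{loops around the whole edge}\}\\
+[\text{the edge is used twice}]+[\text{its outer endpoint is chosen}].
\end{multline*}
Loops around a common point are nested, so each of them is fixed by the stabilizer of that point. We can therefore sum the colours over orbits loop by loop. Up to a global sign, the invariant lifts of an invariant $\omega$ have total weight
\begin{equation}\label{fibre}
(-1)^{\delta}\prod_\gamma(-1)^{V_\gamma+E_\gamma}S_\gamma .
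\end{equation}
Here $\delta$ is the number of orbits of doubled rhombi, and $\gamma$ runs through representatives of the orbits of loops. If $H$ is the stabilizer of $\gamma$, then $V_\gamma,E_\gamma,F_\gamma$ denote the numbers of $H$--orbits of vertices, edges and triangles lying entirely inside $\gamma$. Finally, $S_\gamma$ is the sum over the $H$--invariant lifts of $\gamma$, with a factor $-1$ for each orbit of outer choices.

Call a triangle on $\gamma$ {\em convex} if the common endpoint of its two crossed edges is inside $\gamma$, and {\em concave} otherwise. The loop turns by $\pm60^\circ$ in each triangle, so there are six more convex triangles than concave ones. Let $l_\gamma$ and $r_\gamma$ be the numbers of orbits of convex and concave triangles with trivial stabilizer. Let $s_+$ and $s_-$ be the numbers of orbits of those fixed by a reflection. Then
\begin{equation}\label{turn}
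l_\gamma-r_\gamma+\tfrac12(s_+-s_-)=6/|H|.
\end{equation}

\begin{lemma}\label{oneloop}
We have $S_\gamma=(-1)^{r_\gamma}t_H$, where
$$t_H=\begin{cases}2&\text{if $H=1$ or $H=\gen\rho$,}\\-1&\text{if $\phi\in H$,}\\0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Index rows and columns by (inner, outer) and put $J=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The transfer matrices of a convex and a concave triangle are
$$W=\begin{pmatrix}0&1\\1&1\end{pmatrix}J\qquad\text{and}\qquad\begin{pmatrix}1&1\\1&0\end{pmatrix}J=-W^{-1}.$$
We have $W^3=I$ and ${}^tWJ=JW$. If $H$ consists of rotations, then $S_\gamma=(-1)^{r_\gamma}\tr W^{6/|H|}$, which is the claim.

If $H$ contains reflections, a fundamental domain on $\gamma$ is an arc, and
$$S_\gamma=(-1)^{r_\gamma}\,{}^tu\,JW^{l_\gamma-r_\gamma}u',$$
where $u$ and $u'$ describe the choices allowed at the two ends. At an edge lying on an axis, this vector is $v={}^t(1,1)$. At a convex triangle on an axis it is ${}^t(0,1)=-W^2v$, and at a concave one it is ${}^t(1,0)=-W^{-2}v$. By \eqref{turn} we have $l_\gamma-r_\gamma+2(s_+-s_-)\equiv24/|H|\pmod3$. Thus
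$$S_\gamma=(-1)^{r_\gamma+s_++s_-}\;{}^tv\,JW^{24/|H|}v.$$
The last factor is $0,0,-1,1$ for $|H|=2,4,6,12$. It remains to note that $s_++s_-$ is even for $|H|=6$ and equals $1$ for $|H|=12$.
\end{proof}

A central loop has stabilizer $G$. A loop that is neither free nor central is fixed by a single reflection, so it contributes zero. So does a central loop for $G=\gen{\sigma,\tau}$.

\step{Step 4: Evaluation of the signs.}

Put $e_\gamma=V_\gamma-E_\gamma+F_\gamma$. By Burnside's lemma, this is the average over $H$ of the alternating count of the fixed cells inside $\gamma$. That count is $1$ for the identity, by Euler's formula. It is also $1$ for a rotation about a vertex and for a reflection in a lattice line. It is $-1$ for a half-turn about the midpoint of an edge. For a reflection of type $\sigma$ with $m$ vertices on its axis inside $\gamma$, it is $2m-1$.

For a free loop we have $e_\gamma=1$, and $F_\gamma$ is even because the inside can be tiled. Its factor in \eqref{fibre} is therefore $2(-1)^{r_\gamma+1}$. The loop has $2r_\gamma+6$ triangles, so replacing its orbit by doubled rhombi increases $\delta$ by $r_\gamma+3$. We may thus make this replacement and extract a factor $2$.

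What is left has only central loops $\gamma_1,\dots,\gamma_k$, numbered from the inside. We index their data by $j$ and write $a_j=a(\gamma_j)$. Then \eqref{fibre} becomes $t_G^k(-1)^N$, with
$$N=\delta+\sum_{j=1}^k(e_j+F_j+r_j).$$
Below, ``constant'' means independent of the double tiling, and congruences are modulo $2$.

\medskip
{\bf\boldmath Case $G=1$, $\gen\tau$, $\gen\sigma$ or $\gen{\sigma,\tau}$.}
Here $k=0$, and $\delta$ is the number of orbits of rhombi in an invariant tiling of $R$. The number of rhombi fixed by each element of $G$ is constant. For $\sigma$ it is half the number of triangles on the axis. For $\tau$ it is the excess of one orientation of triangles on one side of the axis. For $\rho$ it is $0$ or $1$, according to the parity of the number of rhombi. Hence $\delta$ is constant.

\medskip
{\bf\boldmath Case $G=\gen\phi$.}
By \eqref{turn}, $\gamma_j$ has $2r_j+2$ orbits of triangles, so $\delta+\sum(r_j+1)$ is constant. Moreover $e_j=1$ and $F_j$ is even. So $N$ has constant parity, and each central loop contributes $t_G=-1$.

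\medskip
{\bf\boldmath Case $G=\gen\rho$ or $\gen{\phi,\rho}$.}
The loop $\gamma_j$ has $2r_j+\theta$ orbits of triangles, with $\theta=3$ or $\theta=1$ respectively. Let $f=1$ if there is a doubled rhombus fixed by $\rho$, and $f=0$ otherwise. The total number of orbits of triangles is $C=2\delta-f+\sum(2r_j+\theta)$, and the same count inside $\gamma_j$ gives $F_j\equiv f+j-1$. Therefore
$$N\equiv\frac{C+f-\theta k}2+ke+kf+\binom k2,\qquad f+k\equiv C,$$
where $e=1$ if the centre is a vertex and $e=0$ otherwise.

The parity of this expression does not change under $k\mapsto k+2$. If the centre is a vertex, then $f=0$ and $N$ has constant parity. Otherwise $e=0$ and $\theta=3$, and the step from $(f,k)=(1,k)$ to $(0,k+1)$ changes the expression by $-2$. So $N$ has constant parity again. For $G=\gen{\phi,\rho}$, the factor $t_G^k=(-1)^k$ is constant as well. This gives the weights $2$ and $1$.

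\medskip
{\bf\boldmath Case $G=\gen{\phi,\tau}$.}
A fundamental domain is a sector of $60^\circ$ between two lattice rays. All its triangles with a side on these rays have the same orientation. Let $f$ be the number of doubled rhombi bisected by the two rays. The part of $\gamma_j$ in the sector has $2r_j+1$ triangles, and it begins and ends with that orientation. Comparing the two orientations shows that $f+k$ is constant.

Also $2\delta-f+\sum(2r_j+1)$ is constant, hence so is $\delta+\sum r_j+k$. Since $e_j=1$ and $F_j=a_j$, we get $N\equiv\const+\sum a_j$. Each central loop contributes $-(-1)^{a_j}$.

\medskip
{\bf\boldmath Case $G=\gen{\phi,\sigma}$ or $\gen{\phi,\sigma,\tau}$.}
The rays from the centre along the axes of type $\sigma$ form $s$ orbits, with $s=2$ or $s=1$ respectively. The triangles on such a ray come in consecutive pairs which form rhombi. Either such a rhombus is doubled, or its two triangles lie on two central loops, the first as a convex and the second as a concave triangle. So $\gamma_{2i-1}$ and $\gamma_{2i}$ cross each ray in the same rhombus. The number $k$ is odd exactly if the last triangle of $R$ on the ray has no partner, and then $\gamma_k$ passes through that triangle. In particular $t_G^k$ is constant.

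Let $m_j$ be the number of orbits of vertices other than the centre that lie on these rays inside $\gamma_j$. Then
$$e_j=1+m_j,\qquad F_j=a_j+2m_j+s\,[j\text{ even}].$$
We have $m_{2i-1}=m_{2i}$, and $m_k$ is constant if $k$ is odd. The doubled rhombi on the rays form $\const-s\fl{k/2}$ orbits. If $\delta'$ counts the other orbits of doubled rhombi, we obtain
$$N\equiv\const+\delta'+\sum(r_j+a_j).$$

We claim that $\delta'+\sum r_j+\fl{k/2}$ is constant. For $G=\gen{\phi,\sigma}$, equation \eqref{turn} shows that $\gamma_j$ has $2r_j+2[j\text{ even}]$ orbits of triangles off the rays. The claim follows by counting all such orbits in $R$.

For $G=\gen{\phi,\sigma,\tau}$, the corresponding number is $2r_j+[j\text{ even}]$. Take a fundamental sector of $30^\circ$, and let $f$ count the doubled rhombi bisected by its lattice ray. As in the previous case, comparing orientations shows that $f+\fl{k/2}$ is constant. Also $2\delta'-f+2\sum r_j+\fl{k/2}$ is constant, and the claim follows.

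Thus $N\equiv\const+\fl{k/2}+\sum a_j$. As $k$ has constant parity, $(-1)^{\fl{k/2}}$ is a constant multiple of $\mathrm i^k$. This finishes the proof of \eqref{loops}.

\medskip
It remains to identify the sum in seven of the cases. For $G=1,\gen\sigma,\gen\phi$, we write $\omega=T+T'$ with $G$--invariant tilings $T,T'$. For $G=\gen\tau,\gen\rho,\gen{\sigma,\tau},\gen{\phi,\rho}$, we write $\omega=T+gT$, where $g=\tau,\rho,\tau,\rho$ and $T$ is invariant under $1,1,\gen\sigma,\gen\phi$ respectively.

No loop of such a sum is fixed by a reflection. Indeed, all $\sigma$--invariant tilings agree along the axis of $\sigma$, and $T$ and $\tau T$ have the same rhombi across the axis of $\tau$. Conversely, an invariant $\omega$ without such loops can be split in this way, with two choices for each orbit of loops. For central loops this holds because $\phi$ preserves their two tilings and $\rho$ exchanges them. This gives the five formulas without $\phi$.

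For a $\phi$--invariant tiling, $\vol(T)$ is congruent modulo $3$ to the number $h(T)$ of cubes above the centre. The difference $h(T)-h(T')$ is a sum of independent terms $\pm1$, one for each central loop. So each central loop contributes $2\cos(2\pi/3)=-1$ to $|Z(R)|^2$.

If $R$ is also invariant under $\rho$, then $h(T)+h(\rho T)$ is constant. So $h(T)$ is a constant plus independent terms $\pm\frac12$, and each central loop contributes $2\cos(\pi/3)=1$ to $|Z(R)|$. These are the weights $w_G$, and Theorem~\ref{main} is proved. \qed

\step{Step 5: The congruence.}

We return to the paths of Step~1, now with $q=1$. Each horizontal edge of $R$ is cut into $p$ edges of $pR$, numbered $0,\dots,p-1$. A step to the left or to the right in $R$ crosses a rhombus. The paths of $pR$ across this rhombus are counted by the matrices
$$X=\Bigl(\tbinom p{j-i}\Bigr)_{0\le i,j<p},\qquad Y=\Bigl(\tbinom p{p+j-i}\Bigr)_{0\le i,j<p}$$
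respectively. So the path matrix of $pR$ is the path matrix of $R$ with step weights $X$ and $Y$. We have $X=I+pX'$ and $Y=I+pY'$, where $X'$ and $Y'$ are nilpotent integer matrices.

Let $K_0,K_1,K_2$ be the adjacency matrices between the upward and the downward triangles of $R$ for the three kinds of rhombi. Here $K_1$ and $K_2$ belong to the steps to the left and to the right. Eliminating the interior horizontal edges from
$$K_1\otimes X+K_2\otimes Y-K_0\otimes I$$
leaves the path matrix as a Schur complement. The two determinants agree up to a sign that does not depend on $X$ and $Y$.

Put $K=K_1+K_2-K_0$, so that $\det K=\pm M(R)\ne0$. Put $U=K^{-1}K_1$, $V=K^{-1}K_2$ and
$$f(\varepsilon)=M(R)^p\det\bigl(I+\varepsilon(U\otimes X'+V\otimes Y')\bigr).$$
This polynomial has integer coefficients, and $f(p)=M(pR)$. The sign is correct because a dilated tiling induces the same bijection in Lemma~\ref{gv} as $p$ copies of the original tiling.

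\begin{lemma}\label{expansion}
With $\kappa_p=\tr(X'Y'X'Y')-\tr(X'^2Y'^2)$, we have
$$f(\varepsilon)=M(R)^p\bigl(1+\kappa_p\Var(R)\,\varepsilon^4\bigr)+O(\varepsilon^5).$$
\end{lemma}

\begin{proof}
All tilings of $R$ have the same numbers $n_1,n_2$ of steps to the left and to the right. For scalars $\alpha,\beta$ this gives $\det(I+\alpha U+\beta V)=(1+\alpha)^{n_1}(1+\beta)^{n_2}$, and hence
$$\tr(\alpha U+\beta V)^j=n_1\alpha^j+n_2\beta^j.$$
Two words of length at most four with the same letters are cyclic rotations of each other, unless they contain each letter twice. So every other word of length at most four that involves both $U$ and $V$ has trace zero, and $4\tr(U^2V^2)+2\tr(UVUV)=0$.

The positive powers of $X'$ and of $Y'$ have trace zero. Therefore $\tr(U\otimes X'+V\otimes Y')^j$ vanishes for $j=1,2,3$ and equals $2\kappa_p\tr(UVUV)$ for $j=4$. It remains to prove that $\tr(UVUV)=-2\Var(R)$.

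The short diagonals of the rhombi counted by $K_1$ lie on one family of lattice lines. Number the strips between these lines, and let $\xi$ be the diagonal matrix that multiplies each triangle by the number of its strip. Define $\eta$ in the same way for $K_2$. With suitable directions of numbering we have
$$[\xi,K]=[\xi,K_1]=K_1,\qquad[\eta,K]=K_2,\qquad[\eta,K_1]=0.$$
It follows that $[\xi,U]=U-U^2$ and $[\eta,U]=-VU$.

A flip moves one rhombus of the first kind into a neighbouring $\eta$--strip. So the sum of $\eta$ over these rhombi is $\pm\vol(T)$ plus a constant. Its moment generating function is $\det(I+U(e^{t\eta}-I))$, which yields
$$\Var(R)=\tr(U\eta^2)-\tr(U\eta U\eta).$$
Since $\xi$ and $\eta$ commute, $\tr((U-U^2)\eta^2)=\tr([\xi,U]\eta^2)=0$. Hence
$$\tr(VUVU)=\tr([\eta,U]^2)=2\tr(U\eta U\eta)-2\tr(U^2\eta^2)=-2\Var(R),$$
as required.
\end{proof}

Setting $\varepsilon=p$ gives the first congruence of Theorem~\ref{th:cong}. It also gives the second one with $\kappa_p$ in place of $-12\mathsf B_{p-3}$.

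The integer $\kappa_p$ does not depend on $R$. We compute it modulo $p$ from the hexagon with sides $1$, for which $M(R)=2$ and $\Var(R)=\frac14$. By \eqref{box},
$$\frac{B(p,p,p)}{2^p}=\prod_{j=1}^{p-1}\Bigl(1+\frac pj\Bigr)^{2j-p}\Bigl(1+\frac{2p}j\Bigr)^{p-j}.$$
With $H_m=\sum_{j=1}^{p-1}j^{-m}$, the $p$--adic logarithm of this product is
$$\sum_{m\ge2}(-p)^m\Bigl(\frac{2^m-2}m+\frac{2^{m-1}-1}{m-1}\Bigr)H_{m-1}.$$
For $p\ge5$, this is congruent to $2p^2H_1-\frac72p^3H_2+\frac{35}6p^4H_3$ modulo $p^5$. We have $H_3\equiv0\pmod p$, and Glaisher's congruences \cite{Gl} state that
$$H_1\equiv-\tfrac13p^2\mathsf B_{p-3}\pmod{p^3},\qquad H_2\equiv\tfrac23p\,\mathsf B_{p-3}\pmod{p^2}.$$
So the logarithm is $-3p^4\mathsf B_{p-3}$ modulo $p^5$, and $\kappa_p\equiv-12\mathsf B_{p-3}\pmod p$. This proves Theorem~\ref{th:cong}. \qed

\begin{remark}
If $p\ge5$ divides the numerator of $\mathsf B_{p-3}$, that is, if $p$ is a Wolstenholme prime, then $M(pR)\equiv M(R)^p\pmod{p^5}$ holds for all tileable regions at once. For every other prime $p\ge5$ it already fails for the hexagon with sides $1$.
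\end{remark}

\end{document}
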